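# Two-photon luminosity functions with tagging cuts in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract**

The cross section for $e^+e^-\to e^+e^-X$ at given two-photon mass $W$ and photon virtualities $Q_1^2$, $Q_2^2$ is a sum of $\gamma^\star\gamma^\star$ structure functions multiplied by luminosity functions. We obtain all these luminosity functions in closed form in the presence of arbitrary lower and upper cuts on the energies and polar angles of both scattered leptons. The electron mass, both virtualities and the azimuthal interference terms are kept exactly. The result consists of elementary functions and one combination of eight dilogarithms, all on their principal branches. The four-dimensional numerical integration used so far at fixed $W$ is thereby reduced to the two integrations over the arguments of the structure functions.

## Summary

*Nature of physical problem:* The extraction of structure functions from tagged or antitagged events requires the QED factor of the cross section, integrated over the acceptance of the lepton detectors.

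*Method of solution:* At fixed $W$ and $Q_i$ the acceptance consists of at most four rectangles in the plane of the two subsystem masses, and the QED factor is a polynomial. The nine incomplete phase-space moments that are needed are calculated explicitly.

*Differences with earlier work:* The integrations over the subsystem masses, and the cuts on them, no longer require Monte Carlo sampling or an equivalent-photon approximation.

## 1 Introduction

In lowest order of QED, any two-photon reaction of unpolarized beams is described by four cross sections $\sigma_{TT},\sigma_{TS},\sigma_{ST},\sigma_{SS}$ and two interference terms $\tau_{TT},\tau_{TS}$ [1]. These depend on $W$, $Q_1$ and $Q_2$ only. The phase space contains two further invariants, the squared subsystem masses $s_1$ and $s_2$. Integration over them defines the luminosity functions, which are independent of the hadronic physics.

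Without cuts this integration can be done analytically, as Bonneau, Gourdin and Martin showed [2]. Experiments, however, restrict the energies and angles of the scattered leptons. For this case it was stated in [3] that exact analytic results cannot be obtained, and an improved equivalent-photon approximation (EPA) was developed instead. Exact treatments with cuts have been numerical [4,5].

Closest to the present work is Schuler's program GALUGA [6]. It keeps $Q_1^2$ and $Q_2^2$ as outer variables and incorporates the cuts in their integration limits, while $s_1$, $s_2$ and the remaining cuts are left to the Monte Carlo method. The later generators EKHARA [7] and HadroTOPS [8] also sample the lepton phase space; the latter work discusses the six luminosity functions and refers to the analytic results for the inclusive case. We know of no exact analytic result with cuts on both leptons. Such a result is derived here.

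The calculation uses several ideas from elsewhere. Boost parameters as variables for multiperipheral kinematics go back to [9]. The four momenta of the beams and photons define a generalized hyperbolic tetrahedron, and the phase-space density turns out to be the derivative of a dihedral angle with respect to the opposite edge. This derivative is familiar from the theory of $6j$ symbols [10,11]. Its double integral is related by Schläfli's formula to the volume of the tetrahedron, a quantity that also occurs in loop integrals [12].

Accordingly, the combination of eight dilogarithms below, and its evaluation at a stationary point, are adapted from the volume formulas of Murakami, Yano and Ushijima [13,14,15]. We give a direct proof for the present kinematics, which also fixes all branches. What is new is the application to the phase space with cuts, the reduction of all the QED weights to this one function, and the resulting luminosity functions.

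The results are described in section 2. Section 3 writes the cross section in suitable variables, and section 4 gives the phase-space volume with cuts. The EPA is recovered in section 5. The remaining moments are derived in section 6 and the cuts are incorporated in section 7. Section 8 collects practical details and limitations.

## 2 A few results

With $\tau=W^2/s$, define the luminosity functions $J_A$ by

$$
\frac{d\sigma}{d\tau\,dQ_1^2\,dQ_2^2}=\sum_A J_A(W,Q_1,Q_2;s,m;\text{cuts})\;F_A(W,Q_1,Q_2),
\tag{1}
$$

where $F_A$ runs over the six structure functions and $m$ is the electron mass. The cuts are

$$
E_{i\min}<E_i<E_{i\max},\qquad \theta_{i\min}<\theta_i<\theta_{i\max}\qquad(i=1,2)
\tag{2}
$$

in the $e^+e^-$ c.m.s. They include the antitag, single-tag and double-tag modes. Our main result is the exact formula

$$
\boxed{\;J_A=\frac{\alpha^2KW}{8\pi^3\beta^2 s\,Q_1^2Q_2^2}\;\sum_{\text{corners }(x,y)}\pm\sum_{i,j=0}^{2}\omega^A_{ij}\,M_{ij}(x,y)\;}
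\tag{3}
$$

Here $K$ is the photon momentum in the $\gamma\gamma$ c.m.s. and $\beta^2=1-4m^2/s$. The other ingredients are as follows.

- The coefficients $\omega^A_{ij}$ are read off from (11).
- There are at most 16 corners. Their positions are algebraic functions of $Q_i$, the energy limits and the cosines of the angular limits, see (39)–(41).
- The function $M_{00}$ is given by (20) and (23). It contains dilogarithms only if the corner lies inside the physical region.
- The other eight $M_{ij}$ are given by (35) and (38). Each is an elementary function plus a multiple of $M_{00}$.

Three consequences follow. First, the differential cross section (1) requires no numerical integration, and $d\sigma/d\tau$ requires two integrations instead of four. For general structure functions no further reduction is possible.

Second, the interference terms are included. The two helicity-dependent terms for polarized beams, in the form given in [8], involve the same nine moments.

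Third, the cumulative distribution of $s_1$ and $s_2$ inside the acceptance is known. These variables can therefore be generated at given $W$ and $Q_i$ without rejection.

## 3 Notation and cross sections

We consider

$$
e^+(p_a)+e^-(p_b)\to e^+(p_1)+X+e^-(p_2),
$$

with $q_1=p_a-p_1$, $q_2=p_b-p_2$ and $Q_i^2=-q_i^2$. As in [6],

$$
s_1=(p_a+q_2)^2,\qquad s_2=(p_b+q_1)^2,\qquad \nu=q_1\!\cdot q_2=\tfrac12(W^2+Q_1^2+Q_2^2),
$$

and $KW=(\nu^2-Q_1^2Q_2^2)^{1/2}$. We start from the known expressions [1,6]

$$
\frac{d\sigma}{d\tau}=\frac{\alpha^2KW}{2\pi^4\beta\,Q_1^2Q_2^2}\,\Sigma\;dR_3,\qquad
dR_3=\frac{\pi}{16\beta s}\,\frac{dQ_1^2\,dQ_2^2\,ds_1\,ds_2}{\sqrt{-\Delta_4}},
\tag{4}
$$

where $\Delta_4$ is the Gram determinant of $p_a,p_b,q_1,q_2$ and

$$
\begin{aligned}
\Sigma={}&4\rho_1^{++}\rho_2^{++}\sigma_{TT}+2\rho_1^{++}\rho_2^{00}\sigma_{TS}+2\rho_1^{00}\rho_2^{++}\sigma_{ST}+\rho_1^{00}\rho_2^{00}\sigma_{SS}\\
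&+2|\rho_1^{+-}\rho_2^{+-}|\,\tau_{TT}\cos2\tilde\phi-8|\rho_1^{+0}\rho_2^{+0}|\,\tau_{TS}\cos\tilde\phi .
\end{aligned}
\tag{5}
$$

The $\rho_i$ are the photon density matrices, and $\tilde\phi$ is the angle between the lepton planes in the $\gamma\gamma$ c.m.s.

The fixed invariants are replaced by four positive rapidities,

$$
\cosh\eta=\frac{s-2m^2}{2m^2},\qquad \cosh\chi=\frac{\nu}{Q_1Q_2},\qquad \sinh\xi_i=\frac{Q_i}{2m},
\tag{6}
$$

and we put $\delta=\eta-\chi-\xi_1-\xi_2$. The integration variables are

$$
x=\sinh\ell_1=\frac{s_1-m^2+Q_2^2}{2mQ_2},\qquad
y=\sinh\ell_2=\frac{s_2-m^2+Q_1^2}{2mQ_1}.
\tag{7}
$$

We also use

$$
c_i=\cosh\ell_i,\qquad a=\ell_1-\chi-\xi_1,\qquad b=\ell_2-\chi-\xi_2 .
$$

Interchanging the beams exchanges $x\leftrightarrow y$ and $\xi_1\leftrightarrow\xi_2$.

To rewrite (5), define

$$
z_1=\frac{2p_a\!\cdot q_2-\nu}{KW}=\frac{x-\sinh\xi_1\cosh\chi}{\sinh\xi_1\sinh\chi},\qquad h_1=z_1^2-\coth^2\xi_1,
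\tag{8}
$$

the analogous $z_2$ and $h_2$, and

$$
Z=(z_1z_2+1)\cosh\chi+(z_1+z_2)\sinh\chi-\frac{\cosh\eta}{\sinh\xi_1\sinh\xi_2}.
\tag{9}
$$

The formulas of [1,6] for the density matrices and the azimuthal angle then read

$$
\begin{gathered}
2\rho_i^{++}=h_i+2,\qquad \rho_i^{00}=z_i^2-1,\qquad |\rho_i^{+-}|=h_i/2,\\
|\rho_i^{+0}|=z_i\sqrt{h_i/2},\qquad \cos\tilde\phi=Z/\sqrt{h_1h_2}.
\end{gathered}
\tag{10}
$$

The square roots cancel in (5):

$$
\begin{aligned}
\Sigma={}&(h_1+2)(h_2+2)\,\sigma_{TT}+(h_1+2)(z_2^2-1)\,\sigma_{TS}\\
&+(z_1^2-1)(h_2+2)\,\sigma_{ST}+(z_1^2-1)(z_2^2-1)\,\sigma_{SS}\\
&+\left(Z^2-\tfrac12h_1h_2\right)\tau_{TT}-4z_1z_2Z\,\tau_{TS}
\;\equiv\;\sum_AF_A\sum_{i,j=0}^2\omega^A_{ij}\,x^iy^j .
\end{aligned}
\tag{11}
$$

Every weight is thus a polynomial of degree at most two in each of $x$ and $y$. This is also true of the helicity-dependent weights in eq. (14) of [8], which are proportional to $z_1z_2$ and $Z$.

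## 4 Phase space

### 4.1 The physical region

Normalizing the four vectors gives $-\Delta_4=m^4Q_1^2Q_2^2\,D$, with

$$
\begin{aligned}
D&=-\det\begin{pmatrix}
1&\cosh\eta&-\sinh\xi_1&x\\
\cosh\eta&1&y&-\sinh\xi_2\\
-\sinh\xi_1&y&-1&\cosh\chi\\
x&-\sinh\xi_2&\cosh\chi&-1
\end{pmatrix}\\[1ex]
&=-x^2y^2-x^2-y^2+2gxy+2g_1x+2g_2y+g_0 .
\end{aligned}
\tag{12}
$$

It is convenient to introduce

$$
\kappa_0=\tfrac\delta2+\chi+\xi_1+\xi_2,\qquad \kappa_1=\tfrac\delta2+\xi_1,\qquad \kappa_2=\tfrac\delta2+\xi_2,\qquad \kappa_3=\tfrac\delta2+\chi,
$$

and $C_j=\cosh\kappa_j$, $S_j=\sinh\kappa_j$. The coefficients are then

$$
\begin{aligned}
g&=\cosh\eta\cosh\chi+\sinh\xi_1\sinh\xi_2=C_0C_3+S_1S_2,\\
g_1&=\cosh\chi\sinh\xi_1-\cosh\eta\sinh\xi_2=C_3S_1-C_0S_2,\\
g_2&=\cosh\chi\sinh\xi_2-\cosh\eta\sinh\xi_1=C_3S_2-C_0S_1,\\
g_0&=C_0^2+C_3^2-S_1^2-S_2^2-1-(C_0C_3-S_1S_2)^2 .
\end{aligned}
\tag{13}
$$

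The principal minors belonging to $(p_a,q_1,q_2)$ and $(p_a,p_b,q_2)$ are $(x-x_1)(x-x_2)$ and $(x_3-x)(x-x_4)$, where

$$
x_{1,2}=\sinh(\xi_1\pm\chi),\qquad x_{3,4}=\sinh(\pm\eta-\xi_2),\qquad \sum_{k=1}^4x_k=2g_1 .
\tag{14}
$$

Their product is $H_1(x)=A_+A_-$, with

$$
\begin{aligned}
A_-&=(x-x_1)(x-x_4)=x^2+2C_0S_2\,x+1-C_0^2+S_2^2,\\
A_+&=(x_3-x)(x-x_2)=-x^2+2S_1C_3\,x+C_3^2-S_1^2-1 .
\end{aligned}
\tag{15}
$$

Jacobi's identity for minors gives

$$
N_1^2+(1+x^2)D=H_1,\qquad N_1\equiv\tfrac12\,\partial_yD=gx+g_2-(1+x^2)y .
\tag{16}
$$

The quickest check of $g_0$ in (13) is to set $x=0$ in (16). We denote by $N_2$ and $H_2(y)$ the quantities obtained by interchanging the beams.

The $s_1$ limits derived in [6] correspond to $x=x_1$ and $x=x_3$. The physical region $\mathcal R$ is therefore given by $x_1\le x\le x_3$ and $D\ge0$. It has a non-empty, connected interior if $\delta>0$, which we assume from now on. By the symmetry between the beams, $\mathcal R$ is inscribed in the square $0\le a,b\le\delta$.

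Equation (4) becomes

$$
\frac{d\sigma}{d\tau\,dQ_1^2\,dQ_2^2}=\frac{\alpha^2KW}{8\pi^3\beta^2s\,Q_1^2Q_2^2}\int\frac{dx\,dy}{\sqrt D}\,\Sigma .
\tag{17}
$$

We shall calculate the incomplete moments

$$
M_{ij}(x,y)=\int_{\mathcal R,\;x'<x,\;y'<y}\frac{x'^{\,i}\,y'^{\,j}\,dx'\,dy'}{\sqrt{D(x',y')}}
$$

for every point of the open square, whether or not it lies in $\mathcal R$. The edges are treated at the end of section 6.

Define two angles by

$$
\psi_i=\arccos\left(N_i/\sqrt{H_i}\right).
$$

Here $\arccos u=0$ for $u\ge1$ and $\arccos u=\pi$ for $u\le-1$, so that the $\psi_i$ are continuous in the open square. In all final formulas, $\sqrt D$ is set to zero where $D<0$.

Inside $\mathcal R$, eq. (16) gives

$$
y=\bar y-\frac{\sqrt{H_1}}{c_1^2}\cos\psi_1,\qquad \sqrt D=\frac{\sqrt{H_1}}{c_1}\sin\psi_1,\qquad \bar y(x)=\frac{gx+g_2}{1+x^2}.
$$

Hence $dy/\sqrt D=d\psi_1/c_1$ at fixed $x$. Integration over the physical values $y'<y$ yields

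$$
\begin{aligned}
\int^y\frac{dy'}{\sqrt D}&=\frac{\psi_1}{c_1},\qquad\qquad
\int^y\frac{y'\,dy'}{\sqrt D}=\bar y\,\frac{\psi_1}{c_1}-\frac{\sqrt D}{c_1^2},\\
\int^y\frac{y'^2\,dy'}{\sqrt D}&=\left(\bar y^2+\frac{H_1}{2c_1^4}\right)\frac{\psi_1}{c_1}-\frac{(y+3\bar y)\sqrt D}{2c_1^2}.
\end{aligned}
\tag{18}
$$

The variables $a/\delta$ and $\psi_1/\pi$ are the two inner integration variables of GALUGA. From (18) and its counterpart with the beams interchanged,

$$
\frac{\partial M_{00}}{\partial\ell_1}=\psi_1,\qquad \frac{\partial M_{00}}{\partial\ell_2}=\psi_2 .
\tag{19}
$$

In particular, $M_{00}=\pi a$ on the edge $b=\delta$ and $M_{00}=\pi b$ on the edge $a=\delta$. The total volume $\pi\delta$ agrees with [6].

### 4.2 Points outside the physical region

For $D\le0$ each $\psi_i$ equals $0$ or $\pi$. If $\psi_2=0$, no interior point of $\mathcal R$ lies to the left of $(x,y)$ at the same $y$. By continuity $\psi_1$ is constant on that segment, and $M_{00}=a\psi_1$. If $\psi_2=\pi$, the same holds to the right, and $M_{00}=\pi b-(\delta-a)\psi_1$. Both cases are contained in

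$$
M_{00}=a\psi_1+b\psi_2-\frac{\delta}{\pi}\,\psi_1\psi_2\qquad(D\le0).
\tag{20}
$$

### 4.3 Points inside the physical region

Let $L=\ell_1+\ell_2$ and define

$$
\begin{aligned}
n_0&=c_1c_2+C_0C_3-S_1S_2=c_1c_2+\sinh\eta\sinh\chi+\cosh\xi_1\cosh\xi_2,\\
n_\pm&=C_3+e^{\mp L}C_0\mp e^{\mp\ell_1}S_1\mp e^{\mp\ell_2}S_2,\\
w&=\frac{n_-}{n_0-i\sqrt D}.
\end{aligned}
\tag{21}
$$

Since $n_->0$, the point $w$ lies in the upper half-plane. We also need eight real numbers:

$$
\begin{aligned}
R_1&=e^{-\kappa_0},&R_2&=e^{\kappa_0},&R_3&=e^{L-\kappa_3},&R_4&=e^{L+\kappa_3},\\
T_1&=e^{\ell_1+\kappa_2},&T_2&=e^{\ell_2+\kappa_1},&T_3&=-e^{\ell_1-\kappa_2},&T_4&=-e^{\ell_2-\kappa_1}.
\end{aligned}
\tag{22}
$$

With the principal branch of the dilogarithm, the volume for $D>0$ is

$$
\boxed{\;M_{00}=\operatorname{Im}\sum_{j=1}^4\left[\operatorname{Li}_2\!\left(\frac{w}{R_j}\right)-\operatorname{Li}_2\!\left(\frac{w}{T_j}\right)\right]-2\pi\ln|w|+\pi(a+b-\delta)\;}
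\tag{23}
$$

To prove this, we show that the right-hand side satisfies (19) and has the correct value at one boundary point. Let $U(w,\ell_1,\ell_2)$ denote the sum of dilogarithms.

**The equation satisfied by $w$.** Write $w=e^\lambda$ and put

$$
\begin{aligned}
f_0&=\cosh\lambda-C_0,& f_3&=\cosh(\lambda-L)-C_3,\\
f_1&=\sinh(\lambda-\ell_1)-S_2,& f_2&=\sinh(\lambda-\ell_2)-S_1 .
\end{aligned}
$$

These functions factorize as

$$
\begin{aligned}
(1-w/R_1)(1-w/R_2)&=2wf_0,&(1-w/R_3)(1-w/R_4)&=2we^{-L}f_3,\\
(1-w/T_1)(1-w/T_3)&=-2we^{-\ell_1}f_1,&(1-w/T_2)(1-w/T_4)&=-2we^{-\ell_2}f_2 .
\end{aligned}
\tag{24}
$$

None of them vanishes for $\operatorname{Im}w>0$. Using

$$
\cosh\lambda\,\cosh(\lambda-L)-\sinh(\lambda-\ell_1)\sinh(\lambda-\ell_2)=c_1c_2,
$$

we find for any $w$

$$
f_0f_3-f_1f_2=n_0-\tfrac12\left(n_+w+n_-/w\right).
\tag{25}
$$

Multiplying out (21) and using (12) and (13) gives

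$$
\begin{aligned}
n_+n_-={}&C_0^2+C_3^2-S_1^2-S_2^2+2(C_0C_3-S_1S_2)c_1c_2\\
&+2gxy+2g_1x+2g_2y\;=\;n_0^2+D .
\end{aligned}
$$

For the value of $w$ in (21) we therefore have $n_-/w=n_0-i\sqrt D$ and $n_+w=n_0+i\sqrt D$. It follows that

$$
f_0f_3=f_1f_2,\qquad\text{i.e.}\qquad\prod_j(1-w/R_j)=\prod_j(1-w/T_j).
\tag{26}
$$

**The relation to $\psi_1$.** Let $v=f_1/f_3=f_0/f_2$, and put

$$
P=w\,(1-ve^{-\ell_2}),\qquad P'=(1+ve^{\ell_2})/w .
$$

The equations $f_0=vf_2$ and $f_1=vf_3$ become

$$
\Lambda\equiv C_0-vS_1=\tfrac12(P+P'),\qquad
\Lambda'\equiv S_2-vC_3=\tfrac12\left(e^{-\ell_1}P-e^{\ell_1}P'\right).
$$

Thus $e^{\ell_1}\Lambda+\Lambda'=c_1P$ and $e^{-\ell_1}\Lambda-\Lambda'=c_1P'$. In the product of these two equations $w$ drops out:

$$
\Lambda^2-\Lambda'^2-2x\Lambda\Lambda'=(1+x^2)(1+2yv-v^2).
$$

Collecting powers of $v$ with the help of (13), (15) and (16), we obtain

$$
A_+v^2-2N_1v+A_-=0 .
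\tag{27}
$$

Here $A_\pm>0$ and $N_1^2-A_+A_-=-c_1^2D<0$. The roots are complex conjugates, and

$$
\cos(\arg v)=N_1/\sqrt{H_1}=\cos\psi_1 .
\tag{28}
$$

**The branches.** For real $r\neq0$ let $\gamma(r)\in(0,\pi)$ be the angle at the vertex $r$ of the triangle $(0,r,w)$. The principal argument of $1-w/r$ is $-\gamma(r)$ for $r>0$ and $+\gamma(r)$ for $r<0$. The function $\gamma$ decreases on the positive axis. Moreover, $\gamma(r)+\gamma(r')<\pi$ for $r'<0<r$, since these are two angles of the triangle $(r',r,w)$.

From (22),

$$
T_1/R_2=e^a,\qquad T_2/R_2=e^b,\qquad T_1/R_3=e^{\delta-b},\qquad R_4/T_1=e^{b+2\chi}.
$$

Hence $T_3<0<R_3<T_1<R_4$ and $T_4<0<R_1<R_2<T_2$. It follows that

$$
\begin{aligned}
\Gamma&\equiv\gamma(R_3)+\gamma(R_4)-\gamma(T_1)+\gamma(T_3)\in(0,\pi),\\
\Gamma'&\equiv\gamma(R_1)+\gamma(R_2)-\gamma(T_2)+\gamma(T_4)\in(0,2\pi).
\end{aligned}
\tag{29}
$$

Now use $u\,\operatorname{Li}_2'(u)=-\ln(1-u)$. By (26), $w\,\partial U/\partial w$ is an integer multiple of $2\pi i$. Its imaginary part is $\Gamma+\Gamma'\in(0,3\pi)$, so it equals $2\pi i$. The function $U-2\pi i\ln w$ is therefore stationary in $w$, and (23) may be differentiated at fixed $w$.

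At fixed $w$ we have $\operatorname{Im}\partial U/\partial\ell_1=-\Gamma$. By (24), this is an argument of $-e^{-\ell_2}/v$. Equation (28) gives $\cos\Gamma=-\cos\psi_1$, and (29) then fixes $\Gamma=\pi-\psi_1$. The $\ell_1$ derivative of the right-hand side of (23) is thus $\psi_1$. The expression is symmetric under interchange of the beams, so its $\ell_2$ derivative is $\psi_2$.

**The constant.** The two sides of (23) now differ by a constant in the interior of $\mathcal R$. Approach the point where $\mathcal R$ touches the edge $a=0$; there $M_{00}=0$. At this point $T_1=R_2$, so (25) vanishes at $w=R_2$. Since $D=0$, this zero is a double one, and $w\to R_2$.

The boundary value $\operatorname{Im}\operatorname{Li}_2(u+i0)$ is $\pi\ln u$ for $u>1$ and zero otherwise. Only $R_1$ and $R_3$ contribute, giving $\operatorname{Im}U\to2\pi\kappa_0+\pi(\delta-b)$. The right-hand side of (23) tends to

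$$
2\pi\kappa_0+\pi(\delta-b)-2\pi\kappa_0+\pi(b-\delta)=0 .
$$

This completes the proof of (23).

## 5 Equivalent-photon approximation

As a check, let $\chi\to\infty$ at fixed $\delta$, $\xi_i$, $a$ and $b$. In this limit $m^2,Q_i^2\ll W^2$, while $W^2/s$ stays finite. We have $H_1=O(e^{4\chi})$ and

$$
N_1=\tfrac14\,x\,e^{\eta+\chi}\left(1-e^{a+b-\delta}\right)+O(e^{\chi}).
$$

The first term grows like $e^{3\chi}$ unless $a+b=\delta$. Every point off this line therefore eventually leaves $\mathcal R$, with $\psi_1=\psi_2=0$ below the line and $\psi_1=\psi_2=\pi$ above it. Equation (20) gives

$$
M_{00}\to\pi\max(a+b-\delta,\,0).
\tag{30}
$$

This is the distribution function of the measure $\pi\,d\ell_1$ on the line $\ell_1+\ell_2=\eta+\chi$. In the original variables it is $\pi\,ds_1/s_1$ on the curve $s_1s_2=sW^2$, which is the measure used in the EPA of [3,6].

## 6 Moments

### 6.1 Elementary integrals

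At fixed $y$ write

$$
D=c_2^2\,(x-x_-)(x_+-x),\qquad x_\pm=\frac{gy+g_1\pm\sqrt{H_2}}{c_2^2}.
$$

All $x$ integrals containing $1/\sqrt D$ run from $x_-$ to $\min(x,x_+)$, and vanish if $x<x_-$. As in (18),

$$
I_0\equiv\int\frac{dx}{\sqrt D}=\frac{\psi_2}{c_2},\qquad
I_1\equiv\int\frac{x\,dx}{\sqrt D}=\frac{(gy+g_1)I_0-\sqrt D}{c_2^2}.
\tag{31}
$$

For $k=1,\dots,4$ let

$$
r_k=N_1(x_k,y),\qquad d_k=\sqrt{1+x_k^2}.
$$

Equation (16) at $x=x_k$ states that $c_2^2d_k^2\,(x_+-x_k)(x_--x_k)=r_k^2$. With $t=\tan(\psi_2/2)$ we obtain

$$
\int\frac{r_k\,dx}{(x-x_k)\sqrt D}
=\frac{r_k}{c_2}\int_0^t\frac{2\,dt'}{(x_--x_k)+(x_+-x_k)t'^2}
=2d_k\arctan\frac{r_k\,t}{c_2d_k(x_--x_k)} .
$$

We accordingly define

$$
\vartheta_k=\arctan\frac{r_k\tan(\psi_2/2)}{c_2d_k(x_--x_k)}+
\begin{cases}\pi&\text{if }k=1\text{ and }r_1<0,\\0&\text{otherwise.}\end{cases}
\tag{32}
$$

The arctangent is the principal one, and its limit is taken at $\psi_2=\pi$. For the single value of $y$ at which $r_1=0$, continuity gives $\vartheta_1=\pi/2$.

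### 6.2 Four basic moments

Differentiating $\cos\psi_1=N_1/\sqrt{H_1}$ and using (16), we find $c_1\,\partial_x\psi_1=V/\sqrt D$ inside $\mathcal R$, where

$$
V=\frac{N_1H_1'}{2H_1}-\partial_xN_1=g-g_1y+\frac12\sum_{k=1}^4\frac{r_k}{x-x_k}.
\tag{33}
$$

The second form follows from $H_1'/H_1=\sum_k(x-x_k)^{-1}$ and $\sum_kx_k=2g_1$. Outside $\mathcal R$ the derivative vanishes.

Let $f(x)$ be a rational function without real poles. Denote by $(fV)_{\rm reg}$ the product $fV$ with its pole terms at the four $x_k$ removed. Integration by parts gives

$$
\begin{gathered}
\int_{x_1}^x\psi_1\,d(fc_1)=\langle f\rangle-\int\frac{(fV)_{\rm reg}}{\sqrt D}\,dx,\\
\langle f\rangle\equiv f(x)\,c_1\psi_1-\sum_{k=1}^4f(x_k)\,d_k\,\vartheta_k .
\end{gathered}
\tag{34}
$$

The extra $\pi$ in (32) accounts for the boundary term at $x_1$, where $\psi_1\to0$ if $r_1>0$ and $\psi_1\to\pi$ if $r_1<0$.

By (18), the moments with $j=0,1$ are

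$$
M_{i0}=\int x^i\psi_1\,d\ell_1,\qquad
M_{i1}=\int x^i\bar y\,\psi_1\,d\ell_1-\int\frac{x^iD}{1+x^2}\,\frac{dx}{\sqrt D}.
$$

We apply (34) to four functions:

| $f$ | $d(fc_1)/d\ell_1$ | $(fV)_{\rm reg}$ |
|---|---|---|
| $1$ | $x$ | $g-g_1y$ |
| $x$ | $1+2x^2$ | $(g-g_1y)\,x+\frac12\sum_kr_k$ |
| $\dfrac{g_2x-g}{1+x^2}$ | $\bar y$ | $-c_2^2-\dfrac{D}{1+x^2}$ |
| $\dfrac{gx+g_2}{1+x^2}$ | $g-x\bar y$ | $c_2^2\,x-2(gy+g_1)+\dfrac{xD}{1+x^2}$ |

The first two entries of the last column follow directly from (33). For the other two, eq. (16) and its $x$ derivative give $V=xD/(gx+g_2)$ at $x=\pm i$. Each entry thus has the same residues at $\pm i$ as $(fV)_{\rm reg}$. Neither function has other poles, and both vanish at infinity, so they are equal.

The terms containing $D/(1+x^2)$ cancel in $M_{01}$ and $M_{11}$. The remaining integrals are those of (31), and we arrive at

$$
\boxed{\begin{aligned}
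M_{10}&=\langle1\rangle-(g-g_1y)\,I_0,\\
M_{01}&=\left\langle\frac{g_2x-g}{1+x^2}\right\rangle+c_2^2\,I_0,\\
M_{11}&=gM_{00}-\left\langle\frac{gx+g_2}{1+x^2}\right\rangle-(gy+g_1)\,I_0-\sqrt D,\\
2M_{20}&=\langle x\rangle-M_{00}-(g-g_1y)\,I_1-\tfrac12I_0\sum_kr_k .
\end{aligned}}
\tag{35}
$$

### 6.3 The remaining moments

We need the boundary integrals

$$
B_1=\int^y\sqrt{D(x,y')}\,dy',\qquad B_2=\int^x\sqrt{D(x',y)}\,dx' .
$$

The substitution leading to (18) gives

$$
B_i=\frac{H_i\,\psi_i}{2c_i^3}-\frac{N_i\sqrt D}{2c_i^2}.
\tag{36}
$$

Now integrate the identities

$$
\begin{aligned}
\partial_y\sqrt D&=\frac{gx+g_2-y-x^2y}{\sqrt D},\\
\partial_y\left(y\sqrt D\right)&=\frac{-2x^2y^2-x^2-2y^2+3gxy+2g_1x+3g_2y+g_0}{\sqrt D}
\end{aligned}
\tag{37}
$$

over the domain of the $M_{ij}$. Since $\sqrt D$ vanishes on the boundary of $\mathcal R$, the left-hand sides give $B_2$ and $yB_2$. The two identities with the beams interchanged give $B_1$ and $xB_1$. Solving these four linear equations, we find

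$$
\boxed{\begin{aligned}
M_{21}&=gM_{10}+g_2M_{00}-M_{01}-B_2,\\
M_{12}&=gM_{01}+g_1M_{00}-M_{10}-B_1,\\
M_{02}&=M_{20}-g_1M_{10}+g_2M_{01}+xB_1-yB_2,\\
2M_{22}&=3gM_{11}+2g_1M_{10}+3g_2M_{01}+g_0M_{00}-M_{20}-2M_{02}-yB_2 .
\end{aligned}}
\tag{38}
$$

Equations (35) and (38) hold throughout the open square, both inside and outside $\mathcal R$.

All moments vanish on the edges $a=0$ and $b=0$. On the edge $b=\delta$ the $y$ integration is complete, so $\psi_1=\pi$ and the left-hand side of (34) can be integrated directly. Equations (35) and (38) then apply with

$$
M_{00}=\pi a,\qquad \langle f\rangle\to\pi\left[f(x)c_1-f(x_1)d_1\right],\qquad B_1=\frac{\pi H_1}{2c_1^3},
$$

and with $I_0$, $I_1$, $\sqrt D$ and $B_2$ replaced by zero. The edge $a=\delta$ follows by interchanging the beams.

## 7 Experimental cuts

At fixed $Q_2$, both the energy and the angle of the scattered electron depend on $x$ alone. The relation $s_1=s+m^2-2\sqrt s\,E_2$ gives

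$$
x=\frac{s+Q_2^2-2\sqrt s\,E_2}{2mQ_2},\qquad E_2=\frac12\left(\varrho+\frac{m^2}{\varrho}\right),
\tag{39}
$$

where $\varrho=E_2+|\mathbf p_2|\ge m$. Thus $x$ decreases monotonically with $\varrho$.

The angle follows from $p_b\cdot p_2=m^2+Q_2^2/2$, which reads

$$
E_2-\beta\,|\mathbf p_2|\cos\theta_2=G,\qquad G=\frac{2m^2+Q_2^2}{\sqrt s}.
$$

For a given angle $\theta$, the condition $\theta_2\ge\theta$ is therefore equivalent to

$$
(1-\beta\cos\theta)\,\varrho^2-2G\varrho+(1+\beta\cos\theta)\,m^2\le0 .
$$

This defines the interval $\mathcal I(\theta)=[\varrho_-,\varrho_+]$, with

$$
\varrho_+=\frac{G+\sqrt{G^2-m^2(1-\beta^2\cos^2\theta)}}{1-\beta\cos\theta},\qquad
\varrho_-=\frac{m^2(1+\beta\cos\theta)}{(1-\beta\cos\theta)\,\varrho_+}.
\tag{40}
$$

The interval is empty if the square root is imaginary. Up to end points, the values accepted by (2) are

$$
\varrho\in\Big(\big[\varrho(E_{2\min}),\,\varrho(E_{2\max})\big]\cap\mathcal I(\theta_{2\min})\Big)\setminus\mathcal I(\theta_{2\max}),
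\tag{41}
$$

where $\varrho(E)=E+\sqrt{E^2-m^2}$ and we take $E_{2\min}\ge m$.

The set (41) consists of at most two intervals. We map them to $x$ by (39) and intersect them with $[x_1,x_3]$. In the same way, the cuts on the positron give at most two intervals in $y$. The acceptance is hence a union of at most four disjoint rectangles $[x',x'']\times[y',y'']$. Each rectangle contributes

$$
M_{ij}(x'',y'')-M_{ij}(x',y'')-M_{ij}(x'',y')+M_{ij}(x',y')
\tag{42}
$$

to the integral of $x^iy^j/\sqrt D$. Inserting (11) and (42) into (17) proves (3) and specifies its signs. A detector with several tagging regions is described by a sum of such terms.

## 8 Details of the evaluation

### 8.1 Luminosity functions

For given $s$, $W$, $Q_1$ and $Q_2$ the steps are as follows.

1. Calculate the rapidities (6). If $\delta\le0$, all $J_A$ vanish.
2. Find the accepted intervals from (39)–(41).
3. At each corner, calculate $M_{00}$ from (20) or (23), and the other moments from (35) and (38). For corners on the edges of the square, use the rules at the end of section 6.
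4. Combine the moments according to (42), (11) and (3).

If only one lepton is subject to cuts, all corners lie on the edges of the square and the luminosity functions are elementary.

### 8.2 Event generation

For physical structure functions $\Sigma\ge0$. Restricting the acceptance to $x<x_0$ in (3) then gives the cumulative distribution of $x$ as an explicit monotonic function of $x_0$. At fixed $x$, the cumulative distribution of $y$ follows from (18). Inverting these two functions turns two uniform random numbers into a pair $(s_1,s_2)$ that has the exact distribution and passes the cuts. The four-momenta can then be constructed as in [6].

### 8.3 Limitations

The results apply to the lowest-order two-photon mechanism (4). Radiative corrections, azimuthal cuts and cuts on the hadronic system other than on $W$ are not included.

The formulas are exact identities, but we have not implemented them in a program and make no claim about running time or rounding errors. The four terms of (42) largely cancel for a narrow rectangle. For $Q_1Q_2\ll W^2$, the expansion of the interference weights in (11) also contains terms enhanced by up to $\cosh^2\chi$, which cancel in the sum. Extended precision should be used in these regions.
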